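# A short proof of the Bessonov–Denisov Szegő theorem for canonical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessonov and Denisov characterized the canonical systems whose spectral measure has a finite logarithmic integral. They also compared the entropy $K$ of the measure with a sum of determinants $\widetilde K$ formed from the Hamiltonian. We give a short proof of their theorem in the sharper form
$$\tfrac13K\le \widetilde K\le 5e^4\,(e^{K}-1).$$
The upper bound is optimal up to a constant factor for every value of $K$. Both inequalities come from the matrix equation $R'=-2\sqrt{\det R}\,H$ and the reverse Cauchy–Schwarz inequality for the determinant.

## 1. Introduction

### Setting

A *Hamiltonian* is a locally integrable function $H$ on $\mathbb R_+=[0,\infty)$ whose values are real symmetric $2\times2$ matrices, with $H\ge0$ and $\operatorname{tr}H>0$ a.e. Throughout, $H$ is *singular*, meaning that $\int_0^\infty\operatorname{tr}H=\infty$. It is also *nontrivial*, meaning that it is not a scalar function times a fixed matrix of rank one. Let $M(t,z)$ solve
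$$JM'=zHM,\qquad M(0,z)=I,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad M=\begin{pmatrix}\Theta^+&\Phi^+\\ \Theta^-&\Phi^-\end{pmatrix}.$$
The entries of $M$ are entire in $z$ and real for real $z$, and $\det M=1$. Put
$$M_T[q]=\frac{\Phi^+(T,z)+q\,\Phi^-(T,z)}{\Theta^+(T,z)+q\,\Theta^-(T,z)},$$
and let $\mathcal N$ be the class of analytic maps of the upper half-plane $\mathbb C_+$ into itself. The Weyl function is defined by the following classical result ([8], [11, Section 8]).

**Weyl's theorem.** *For $z\in\mathbb C_+$, the discs $D_T(z)=\{M_T[q]:\operatorname{Im}q\ge0\text{ or }q=\infty\}$ are nested and shrink to a point $m(z)$ as $T\to\infty$. The function $m$ belongs to $\mathcal N$.*

The spectral measure $\mu=w\,dx+\mu_{\rm s}$ is the measure in the Herglotz representation
$$\operatorname{Im}m(z)=\beta\operatorname{Im}z+\frac1\pi\int_{\mathbb R}\frac{\operatorname{Im}z}{|x-z|^2}\,d\mu(x).$$
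Thus $w(x)=\operatorname{Im}m(x)$ a.e., where $m(x)$ is the boundary value. The *entropy* of $f\in\mathcal N$ is
$$K(f)=\log\operatorname{Im}f(i)-\int_{\mathbb R}\log\operatorname{Im}f(x)\,d\Pi(x),\qquad d\Pi=\frac{dx}{\pi(1+x^2)}.$$
The measure $\mu$ is in the *Szegő class* if $\log w\in L^1(\Pi)$. Since $\log^+w\le w\in L^1(\Pi)$, this is equivalent to $K(m)<\infty$.

On the side of the Hamiltonian, put
$$h=\sqrt{\det H},\qquad \xi(t)=\int_0^th .$$
If $h\notin L^1(\mathbb R_+)$, let $\eta_n=\min\{t:\xi(t)=n\}$ and
$$\varepsilon_n=\det\int_{\eta_n}^{\eta_{n+2}}H(t)\,dt-4,\qquad \widetilde K(H)=\sum_{n\ge0}\varepsilon_n .$$
The terms $\varepsilon_n$ are nonnegative, by (4) below. If $h\in L^1(\mathbb R_+)$, put $\widetilde K(H)=\infty$.

**Theorem.** *For every singular nontrivial Hamiltonian,*
$$\tfrac13\,K(m)\ \le\ \widetilde K(H)\ \le\ 5e^4\bigl(e^{K(m)}-1\bigr).\tag{1}$$
*In particular, $\mu$ is in the Szegő class if and only if $\sqrt{\det H}\notin L^1(\mathbb R_+)$ and $\sum_n\varepsilon_n<\infty$.*

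### Previous results

The characterization is the main theorem of Bessonov and Denisov [3]. They proved it with the estimate
$$c_1K(m)\le\widetilde K(H)\le c_2K(m)e^{c_2K(m)}$$
for unspecified absolute constants. Since $e^K-1\le Ke^K$, inequality (1) contains this estimate with $c_1=1/3$ and $c_2=5e^4$. They had earlier treated diagonal Hamiltonians in [2].

To my knowledge, the proof in [3] is the only previous proof of the general theorem. It builds on [1] and [2]. It first reduces to eventually constant Hamiltonians with $\det H=1$. It then proves four implications that link both $K$ and $\widetilde K$ to a factorization $H=G^*QG$ into slow and fast parts.

Damanik, Eichinger and Yuditskii [6] gave a short proof of an exact sum rule for the entropy in terms of the coefficients in the Arov gauge. To obtain those coefficients from $H$, one must solve the system at $z=i$. The sum rule therefore does not by itself give the determinant criterion.

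### What is new

The main contribution is the direct comparison of $K$ and $\widetilde K$ in Sections 4 and 5. Each direction is one estimate on one interval, followed by summation. The argument applies to an arbitrary $H$, even where $\det H$ vanishes. It needs no factorization, Krein systems, $L^1+L^2$ decompositions or Krein–Wiener completeness theorem. It does not separate small and large $\varepsilon_n$.

The explicit constants and the optimal growth rate $e^K-1$ in (1) also appear to be new.

### Tools and credit

Besides Weyl's theorem, we use only textbook facts about positive harmonic functions [7]: the Herglotz representation, Harnack's inequality and the existence of boundary values. We also use
$$\log|f|\in L^1(\Pi),\qquad \int\log|f|\,d\Pi=\log|f(i)|\qquad(f\in\mathcal N),\tag{2}$$
which holds because $\log f$ has bounded imaginary part. Everything else is proved here, including the classical Krein–de Branges type formula (see the Appendix).

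The preliminary lemmas are known in substance. Combining a step formula with semicontinuity of the entropy is the scheme of Killip and Simon [9], and versions of Lemmas 2 and 3 appear in [1, 2, 6]. Equation (7) is a matrix form of the Riccati equation. Its diagonal case appears in [2, Section 2], and corresponding scalar equations appear in [1, Section 2.2]. Writing $\det\int H$ as a double integral is a familiar device; see, for example, [10]. Estimating solutions in a norm that varies with $t$ is in the spirit of [11, Section 6].

## 2. The basic equation

For real symmetric $2\times2$ matrices put
$$\langle A,B\rangle=\tfrac12(a_{11}b_{22}+a_{22}b_{11})-a_{12}b_{12}.$$
This is the symmetric bilinear form with $\langle A,A\rangle=\det A$. It satisfies the reverse Cauchy–Schwarz inequality
$$\langle A,B\rangle\ge\sqrt{\det A\,\det B}\qquad(A,B\ge0).\tag{3}$$
Indeed, the arithmetic–geometric mean inequality and the ordinary Cauchy–Schwarz inequality give
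$$\tfrac12(a_{11}b_{22}+a_{22}b_{11})\ge\sqrt{(\det A+a_{12}^2)(\det B+b_{12}^2)}\ge\sqrt{\det A\det B}+a_{12}b_{12}.$$
By bilinearity and (3),
$$\varepsilon_n=2\iint_{\eta_n<s<t<\eta_{n+2}}\Delta(s,t)\,ds\,dt,\qquad \Delta(s,t):=\langle H(s),H(t)\rangle-h(s)h(t)\ge0.\tag{4}$$

We work with column vectors $y=(y_1,y_2)^\top$ that solve
$$y'=-zHJy.\tag{5}$$
This says that $Jy$ solves the canonical system. Differentiation shows that $M^\top y$ is constant, so $y(0)=M(T,z)^\top y(T)$. To each solution we attach
$$R=\begin{pmatrix}|y_1|^2&\operatorname{Re}(\bar y_1y_2)\\ \operatorname{Re}(\bar y_1y_2)&|y_2|^2\end{pmatrix},\qquad \rho=\operatorname{Im}(\bar y_1y_2).$$
Then $R\ge0$, $\det R=\rho^2$ and $yy^*=R+i\rho J$.

**Lemma 1.** *For every $z\in\mathbb C$,*
$$\rho'=-2\operatorname{Im}z\,\langle H,R\rangle.\tag{6}$$
*Hence $\rho$ is nonincreasing for $z\in\mathbb C_+$ and constant for real $z$. For $z=i\lambda$ with $\lambda>0$,*
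$$R'=-2\lambda\rho H.\tag{7}$$

*Proof.* By (5),
$$R'+i\rho'J=-zHJ\,yy^*+\bar z\,yy^*JH=-zHJR+\bar zRJH-2\operatorname{Im}z\,\rho H.$$
Polarizing the identity $AJA=(\det A)J$ for symmetric $A$ gives $HJR+RJH=2\langle H,R\rangle J$. Now take imaginary and real parts entrywise. ∎

## 3. Two facts about the entropy

**Lemma 2.** *We have $K(f)\ge0$ for $f\in\mathcal N$. If $f_n,f\in\mathcal N$ and $f_n\to f$ pointwise, then $K(f)\le\liminf K(f_n)$.*

*Proof.* Map the unit disc conformally onto $\mathbb C_+$, sending $0$ to $i$. Then $\operatorname{Im}f$ becomes a positive harmonic function $u$. Let $L_r(u)$ be the mean of $\log u$ over the circle of radius $r\le1$, so that $K(f)=L_0(u)-L_1(u)$.

The function $u$ dominates the Poisson integral of its boundary values. By Jensen's inequality, the same is true of $\log u$. Hence $L_r(u)\ge L_1(u)$, and $r=0$ gives $K(f)\ge0$.

Let $u_n$ correspond to $f_n$. For $r<1$, Harnack's inequality and dominated convergence give
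$$\limsup_n L_1(u_n)\le\lim_nL_r(u_n)=L_r(u).$$
For $c>0$ we have $\log u\le\log\min(u,c)+u/c$, so Fatou's lemma gives $\limsup_{r\to1}L_r(u)\le L_1(u)+u(0)/c$. Letting $c\to\infty$, we obtain $\limsup_nL_1(u_n)\le L_1(u)$. Since $L_0(u_n)\to L_0(u)$, the lemma follows. ∎

The next lemma uses the Krein–de Branges type formula ([5], [11, Section 6]) in the following form, which is proved in the Appendix. For $E=\Theta^+(T,\cdot)+i\Theta^-(T,\cdot)$,
$$\log|E|\in L^1(\Pi),\qquad\int\log|E|\,d\Pi=\log|E(i)|-\xi(T).\tag{8}$$

**Lemma 3.** *Let $T>0$, $q\in\mathcal N$ and $p=M_T[q]$. Then $p\in\mathcal N$. Let $y$ be a nonzero solution of (5) at $z=i$ with $y(T)$ proportional to $(1,q(i))^\top$, or equivalently with $y(0)$ proportional to $(1,p(i))^\top$. Then $\rho>0$ on $[0,T]$ and*
$$K(p)=K(q)+\log\frac{\rho(0)}{\rho(T)}-2\xi(T).\tag{9}$$

*Proof.* All entries of $M$ are taken at $t=T$. For $z\in\mathbb C_+$, consider the solution with $y(T)=(1,q(z))^\top$. It satisfies
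$$y(0)=(F,\ \Phi^++q\Phi^-)^\top,\qquad F:=\Theta^++q\Theta^-.$$
By Lemma 1, $\rho\ge\rho(T)=\operatorname{Im}q(z)>0$ on $[0,T]$. Hence $F(z)\ne0$, $y(0)=F\cdot(1,p)^\top$ and $\rho(0)=|F|^2\operatorname{Im}p$. In particular, $p\in\mathcal N$.

We claim that (8) also holds with $F$ in place of $E$. This is clear if $\Theta^-\equiv0$. Otherwise put $\theta=\Theta^+/\Theta^-$. The solution $(\Theta^-(t,z),-\Theta^+(t,z))^\top$ of (5) has $\rho(0)=0$, so it has $\rho(T)\le0$. This means that $\operatorname{Im}\theta\ge0$ in $\mathbb C_+$, and so $\theta$ has no poles there. Thus $F/E=(\theta+q)/(\theta+i)$ is a quotient of two functions in $\mathcal N$, and the claim follows from (2).

For real $z$ the function $\rho$ is constant, so $|F|^2\operatorname{Im}p=\operatorname{Im}q$ a.e. on $\mathbb R$. Therefore
$$K(p)=K(q)+\log\frac{\operatorname{Im}p(i)}{\operatorname{Im}q(i)}+\int\log|F|^2\,d\Pi
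=K(q)+\log\frac{|F(i)|^2\operatorname{Im}p(i)}{\operatorname{Im}q(i)}-2\xi(T).$$
This is (9), since $\rho(0)/\rho(T)$ does not change when $y$ is multiplied by a nonzero constant. ∎

In Sections 4 and 5 we take $z=i$, so that
$$R'=-2\rho H,\qquad \rho'=-2\langle H,R\rangle,\qquad \det R=\rho^2.$$

## 4. The upper bound for $\widetilde K$

We may assume that $K:=K(m)<\infty$.

Fix $T>0$. Since $m(z)\in D_T(z)$, we can write $m=M_T[q_T]$, where $q_T$ is an analytic map from $\mathbb C_+$ to the Riemann sphere with values in $\mathbb C_+\cup\mathbb R\cup\{\infty\}$. By the open mapping theorem, either $q_T\in\mathcal N$ or $q_T$ is a constant in $\mathbb R\cup\{\infty\}$. In the second case $m$ is real a.e. on $\mathbb R$, which contradicts $K<\infty$. So $q_T\in\mathcal N$.

Take the solution with $y(0)=(1,m(i))^\top$. By Lemmas 3 and 2, $\rho>0$ on $\mathbb R_+$ and
$$k(t):=\log\frac{\rho(0)}{\rho(t)}-2\xi(t)=K-K(q_t)\le K.$$
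Also $k(0)=0$, and by (3),
$$\varphi:=\rho k'=-\rho'-2h\rho=2\bigl(\langle H,R\rangle-h\rho\bigr)\ge0.$$

**The function $h$ is not integrable.** If it were, then $\rho=\rho(0)e^{-2\xi-k}$ would be bounded below by some $c>0$. Integrating $R'=-2\rho H$ would give $\operatorname{tr}R(0)\ge2c\int_0^\infty\operatorname{tr}H=\infty$, which is absurd.

**The estimate on one interval.** Let $a=\eta_n$ and $b=\eta_{n+2}$. For $s\in[a,b]$,
$$R(s)=R(b)+2\int_s^b\rho H,\qquad \rho(s)=\rho(b)+2\int_s^b\rho h+\int_s^b\varphi .$$
Substitute these into $\frac12\varphi(s)=\langle H(s),R(s)\rangle-h(s)\rho(s)$ to get
$$\tfrac12\varphi(s)=\bigl[\langle H(s),R(b)\rangle-h(s)\rho(b)\bigr]+2\int_s^b\rho(t)\Delta(s,t)\,dt-h(s)\int_s^b\varphi .$$
The bracket is nonnegative by (3), and $\rho(t)\ge\rho(b)$ for $t\le b$. Hence
$$2\rho(b)\int_s^b\Delta(s,t)\,dt\le\tfrac12\varphi(s)+h(s)\int_a^b\varphi .$$
Integrate over $s\in[a,b]$, using (4) and $\int_a^bh=2$. This gives
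$$\varepsilon_n\le\frac52\int_a^b\frac{\rho(t)}{\rho(b)}\,k'(t)\,dt\le\frac52\,e^4\int_a^be^{K-k(t)}k'(t)\,dt,$$
because $\rho(t)/\rho(b)=e^{2(\xi(b)-\xi(t))+k(b)-k(t)}\le e^{4+K-k(t)}$.

**Summation.** Almost every point lies in at most two of the intervals $[\eta_n,\eta_{n+2}]$. Therefore
$$\widetilde K(H)\le5e^4\int_0^\infty e^{K-k}k'\,dt\le5e^4\,(e^K-1).\qquad∎$$

## 5. The lower bound for $\widetilde K$

We may assume that $\widetilde K(H)<\infty$, so that the points $\eta_n$ are defined. Put
$$A_n=\int_{\eta_n}^{\eta_{n+1}}H(t)\,dt.$$
Integrating $\Delta\ge0$ shows that $\langle A_n,A_l\rangle\ge1$ for all $n,l$. In particular, $A_n$ is positive definite, and all three terms in
$$\varepsilon_n=(\det A_n-1)+2\bigl(\langle A_n,A_{n+1}\rangle-1\bigr)+(\det A_{n+1}-1)\tag{10}$$
are nonnegative.

By (9), we need to limit the decay of $\rho$. We do this by following $\langle R,A_n\rangle$, which majorizes $\rho$ and is linear in $R$.

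**Lemma 4.** *If a solution of (5) at $z=i$ has $\rho>0$ on $[\eta_n,\eta_{n+1}]$, then*
$$\log\frac{\langle R(\eta_n),A_n\rangle}{\langle R(\eta_{n+1}),A_{n+1}\rangle}\le2+3\varepsilon_n .$$

*Proof.* Write $\varepsilon=\varepsilon_n$. The matrices
$$B_0=(1+\varepsilon)A_n+A_{n+1},\qquad B_1=(3+\varepsilon)A_{n+1}-A_n$$
are positive definite with determinant at least $4$. For $B_0$ this is clear from bilinearity. For $B_1$, (10) gives $2\langle A_n,A_{n+1}\rangle\le2+\varepsilon$, so
$$\det B_1\ge(3+\varepsilon)^2-(3+\varepsilon)(2+\varepsilon)+1=4+\varepsilon .$$
Thus $B_1$ is definite. By (3) it cannot be negative definite, because $\langle B_1,A_{n+1}\rangle\ge3+\varepsilon-(1+\varepsilon/2)>0$.

On $[\eta_n,\eta_{n+1}]$ put
$$\tau=\xi-n\in[0,1],\qquad A=(1-\tau)A_n+\tau A_{n+1},\qquad V=\langle R,A\rangle .$$
Then $A'=hD$, where $D=A_{n+1}-A_n$, and
$$(2+\varepsilon)A+D=(1-\tau)B_0+\tau B_1 .$$
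Applying (3) to each term of these convex combinations, we obtain
$$V\ge\rho,\qquad\langle H,A\rangle\ge h,\qquad(2+\varepsilon)V+\langle R,D\rangle\ge2\rho .$$
Consequently,
$$\begin{aligned}-V'&=2\rho\langle H,A\rangle-h\langle R,D\rangle\\
&\le2\rho\bigl(\langle H,A\rangle-h\bigr)+(2+\varepsilon)hV\\
&\le\Bigl[2\bigl(\langle H,A\rangle-h\bigr)+(2+\varepsilon)h\Bigr]V.\end{aligned}\tag{11}$$
The integral of $h$ over the interval is $1$. The function $\langle H,A\rangle-h$ is a convex combination of the nonnegative functions $\langle H,A_n\rangle-h$ and $\langle H,A_{n+1}\rangle-h$, so it is at most their sum. By (10),
$$\int_{\eta_n}^{\eta_{n+1}}\bigl(\langle H,A\rangle-h\bigr)\le(\det A_n-1)+\bigl(\langle A_n,A_{n+1}\rangle-1\bigr)\le\varepsilon .$$
Dividing (11) by $V$ and integrating proves the lemma. ∎

**Summation.** Fix $N\ge1$ and put $T=\eta_N$. Write $A_N=(a_{jl})$, and let $q$ be the constant function
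$$q=\frac{a_{12}+i\sqrt{\det A_N}}{a_{11}}.$$
Then $q\in\mathcal N$ and $K(q)=0$. Take the solution with $y(T)=(1,q)^\top$. It has $\rho>0$ on $[0,T]$ and $R(T)=A_N/a_{11}$. Hence
$$\langle R(T),A_N\rangle=\rho(T)\sqrt{\det A_N},\qquad\text{while}\qquad\langle R(0),A_0\rangle\ge\rho(0).$$
Let $p_N=M_T[q]$. Lemma 3, Lemma 4 and (10) give
$$\begin{aligned}K(p_N)=\log\frac{\rho(0)}{\rho(T)}-2N
&\le\log\frac{\langle R(0),A_0\rangle}{\langle R(T),A_N\rangle}-2N+\tfrac12\log\det A_N\\
&\le3\sum_{n<N}\varepsilon_n+\tfrac12\varepsilon_N\le3\widetilde K(H).\end{aligned}$$
Since $p_N(z)\in D_{\eta_N}(z)$ and $\eta_N\to\infty$, Weyl's theorem shows that $p_N\to m$ pointwise. Lemma 2 now gives $K(m)\le3\widetilde K(H)$. This completes the proof of the Theorem. ∎

## 6. Sharpness

Consider the first example of [3, Section 4]. Let $H=\operatorname{diag}(1,0)$ on $[0,L]$ and $H=I$ on $(L,\infty)$, where $L>0$.

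Here $\varepsilon_0=2L$, and all other $\varepsilon_n$ vanish. Also $m=M_L[i]=i/(1-izL)$. In (9), with $T=L$ and $q=i$, we have $\rho(0)/\rho(L)=1+L$ and $\xi(L)=0$. Hence $K(m)=\log(1+L)$, and
$$\widetilde K(H)=2\bigl(e^{K(m)}-1\bigr).$$
So the upper bound in (1) is optimal, up to its constant factor, at every value of the entropy. The second example of [3, Section 4] shows that the linear lower bound also has the correct order.

## Appendix. Proof of the type formula (8)

Formula (8) is classical. For completeness we derive it from Section 2.

For $\operatorname{Im}z\ge0$, take the solution of (5) with $y(T)=(1,i)^\top$. Then $R(T)=I$, and $\rho\ge1$ on $[0,T]$ by Lemma 1. Hence in $\mathbb C_+$ we have $y(0)=E\cdot(1,p)^\top$ with $p\in\mathcal N$. The entire function
$$G=y_2(0)+iy_1(0)=E\,(p+i)$$
satisfies $|G|^2=\operatorname{tr}R(0)+2\rho(0)$. Since $\operatorname{tr}R\ge2\rho$,
$$4\le4\rho(0)\le|G|^2\le2\operatorname{tr}R(0)\qquad(\operatorname{Im}z\ge0).\tag{12}$$
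So $\log|G|$ is positive and harmonic in $\mathbb C_+$, and continuous up to $\mathbb R$. Its Herglotz representation gives
$$\log|G(i)|=\int\log|G|\,d\Pi+\sigma,\qquad\sigma=\lim_{\lambda\to\infty}\frac{\log|G(i\lambda)|}{\lambda}.$$
By (2) applied to $p+i$, it remains to show that $\sigma=\xi(T)$. Let $z=i\lambda$.

By (6) and (3), $-\rho'\ge2\lambda h\rho$. Thus $\rho(0)\ge e^{2\lambda\xi(T)}$, and (12) gives $\sigma\ge\xi(T)$.

For the opposite inequality, let $B$ be a $C^1$ function on $[0,T]$ with values in $\mathcal C=\{B\ge0:\det B\ge1\}$, and put $V=\langle R,B\rangle$. Then $V\ge\rho$. Since $B$ is uniformly positive definite, $\operatorname{tr}R+|\langle R,B'\rangle|\le CV$ with $C$ independent of $\lambda$. By (7),
$$-V'\le\bigl(2\lambda\langle H,B\rangle+C\bigr)V.$$
Integrating, using (12) and letting $\lambda\to\infty$, we get
$$\sigma\le\int_0^T\langle H,B\rangle .$$
The set $\mathcal C$ is closed, and it is convex by (3). Mollification and dominated convergence therefore extend this bound to all bounded measurable $B$ with values in $\mathcal C$.

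Take $B=X/\sqrt{\det X}$, where $X=H+\delta(\operatorname{tr}H)I$ and $\delta>0$. Then $\|B\|\le(1+\delta)/\delta$ and $\langle H,B\rangle\le\langle X,B\rangle=\sqrt{\det X}$. Letting $\delta\to0$ gives $\sigma\le\int_0^Th=\xi(T)$. ∎
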